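\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Countable SFT Covers of Gap Width Shifts and Their Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a gap width shift, a configuration with two nonzero symbols at distance $n$ has at most $f(n)$ nonzero symbols altogether.
T\"orm\"a proved that in dimension two such a shift has a countable SFT cover if $f$ is upper semicomputable and eventually below $2^{\sqrt n}$, and asked whether the growth bound is needed.
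We show that it is not, in any dimension $d \geq 2$.
We also determine when the result extends to subshifts.
With $\theta(n) = (n^{d-1}/\log (n+1))^d$, all effectively closed subshifts are sofic exactly when $f = O(\theta)$, and all have countable covers exactly when $f/\theta$ tends to zero at a computable rate.
In particular, some sofic shift of finitely supported configurations has no countable SFT cover.
\end{abstract}

\section{Introduction}

A sofic shift is obtained from a shift of finite type (SFT), its cover, by forgetting part of the information in each symbol.
It is \emph{countably covered} if the cover can be chosen to have countably many configurations.
T\"orm\"a showed in \cite{To20} that in two or more dimensions a countable sofic shift need not be countably covered.
His examples have a periodic direction, and the proof depends on it.

In \cite{To26} he studied gap width shifts, in which the number of nonzero symbols is at most $f(n)$ when two of them lie at distance $n$.
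One of the main results there is that the two-dimensional gap width shift is countably covered when $f$ is nondecreasing, upper semicomputable and eventually smaller than $2^{\sqrt n}$.
He conjectured that upper semicomputability alone implies soficness, and asked whether it even gives a countable cover.
Callard, Guillon, Paviet Salomon and Vanier \cite{CGPV26} have since proved soficness in every dimension $d \geq 2$.
They use fixed-point tilings \cite{DRS12}, which do not yield countable covers.

Our first main result answers the question.
In every dimension $d \geq 2$, the gap width shift of a nondecreasing function $f$ is countably covered if and only if $f$ is upper semicomputable, however fast it grows.

Our other two main results concern subshifts of gap width shifts, whose one-dimensional counterparts are the subject of the other main theorem of \cite{To26}.
Here the growth of $f$ does matter, and we find the exact threshold.
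In the plane, all effectively closed subshifts are sofic if and only if $f(n) = O(n^2/\log^2 n)$.
They are all countably covered if and only if $f(n) = o(n^2/\log^2 n)$ with a computable rate of convergence.
Between the two conditions we find sofic shifts of finitely supported configurations that are not countably covered.
It is noted in \cite{To26} that no method was known for proving this without a periodic direction.
Our obstruction is that the hyperplanes of a countable SFT have zero entropy, so that only $o(L^{d-1})$ bits can cross the boundary of a cube of side $L$.

The positive results share one construction.
We build an SFT that takes the width $c$ of a grid as a parameter, and ask it to be countable only for finite $c$.
In it, the position of every nonzero symbol is sent in binary along a coordinate direction to a machine that runs forever.
The Loomis--Whitney inequality lets us choose the directions so that the messages fit, all the way up to the threshold.
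We then simulate this SFT on the cells of a grid of the same width $c$, which removes its uncountable part.
To count densely packed symbols, we first move them apart using a theorem of Reinhardt \cite{Re01}.
Several auxiliary constructions are variants of those in \cite{ST13,To20,To26}, as we indicate along the way.

\section{Preliminaries}

\subsection{Definitions}

Throughout, $d \geq 2$, $\N = \{1, 2, \ldots\}$, and $A$ is a finite alphabet containing $0$ and at least one other symbol.
Logarithms are binary and intervals consist of integers.
Elements of $\Z^d$ are called \emph{sites}.
They are ordered coordinatewise, and distances are taken in the max norm.
We write $e_1, \ldots, e_d$ for the standard basis and $\one$ for an all-ones vector.

The translates of a configuration $x \in A^{\Z^d}$ are given by $\sigma^u(x)_v = x_{u+v}$.
A \emph{shift space} is the set of configurations avoiding some set of finite patterns.
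It is an \emph{SFT} if that set can be taken finite, and \emph{effectively closed} if it can be taken computably enumerable.
In the latter case, compactness lets us enumerate all patterns that do not occur in the shift space.
A sequence $(Y_c)_{c \in \N}$ of shift spaces is \emph{uniformly effectively closed} if one algorithm enumerates forbidden patterns for $Y_c$ from $c$.
A \emph{sofic shift} is the image of an SFT, called a \emph{cover}, under a symbol map.
Sofic shifts are effectively closed.
By taking disjoint unions of covers, finite unions of sofic shifts are sofic, and likewise for countably covered ones.
We describe SFTs by listing \emph{layers}, that is, components of the alphabet, together with local rules.

A function $f : \N \to \N$ is \emph{upper semicomputable} if the relation $f(n) < k$ is computably enumerable.
It then has a computable upper bound.
A sequence of reals $\varepsilon(n) \geq 0$ \emph{tends to zero effectively} if there is a computable $\mu : \N \to \N$ such that $\varepsilon(n) \leq 1/k$ whenever $n \geq \mu(k)$.

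\subsection{Previous work}

Results of \cite{To26} are numbered as in its arXiv version.

\begin{definition}[\cite{To26}]
The \emph{gap width shift} $G_d(A,f)$ consists of the $x \in A^{\Z^d}$ such that, for every $n$, if two nonzero symbols of $x$ are at distance at most $n$, then $x$ has at most $f(n)$ nonzero symbols.
\end{definition}

Replacing $f(n)$ by $\max(1, \min_{k \geq n} f(k))$ does not change $G_d(A,f)$ and preserves upper semicomputability.
Hence we only consider nondecreasing functions $f : \N \to \N$.
Let $S(n,N)$ be the set of configurations with at most $N$ nonzero symbols, any two at distance at least $n$; the alphabet will be clear from the context.
Then
\[
  G_d(A,f) = \bigcup_{n \in \N} S(n,f(n)).
\]

\begin{theorem}[{\cite[Theorem~8]{To26}}]
\label{thm:old}
If $f$ is nondecreasing and upper semicomputable, and $f(n) < 2^{\sqrt n}$ for all large $n$, then $G_2(A,f)$ is countably covered.
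\end{theorem}

By \cite[Theorem~4.15]{CGPV26}, which is stated for two symbols and the $\ell^1$ distance, a gap width shift in dimension $d \geq 2$ is sofic exactly when $f$ is upper semicomputable.
As for subshifts, Salo and T\"orm\"a \cite{ST14} proved that an effectively closed shift space with a bounded number of nonzero symbols is sofic.
Destombes \cite{De21} proved the same for binary shift spaces in the plane whose $L \times L$ patterns have $O(L^\alpha)$ nonzero symbols, where $\alpha < 1$; see also \cite{CGPV26}.
This applies to the effectively closed subshifts of $G_2(\{0,1\},f)$ when $f(n) = O(n^{2-\varepsilon})$.

Our proofs do not use these results, but they use the following three.
A set of Wang tiles is \emph{NW-deterministic} if each tile is determined by its north and west colors.

\begin{theorem}[Kari \cite{Ka92}]
\label{thm:kari}
From a Turing machine $e$ one can compute an NW-deterministic tile set $T_e$ that tiles the plane if and only if $e$ does not halt.
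\end{theorem}

\begin{theorem}[Reinhardt \cite{Re01}]
\label{thm:reinhardt}
There are a finite alphabet $\Gamma$, a map $\Gamma \to \{\mathsf a, \mathsf b\}$ and finitely many local rules for finite squares over $\Gamma$, which may refer to the border of the square, with the following property.
A square over $\{\mathsf a, \mathsf b\}$ is the image of a valid square if and only if it has equally many letters $\mathsf a$ and $\mathsf b$.
\end{theorem}

\begin{theorem}[Loomis and Whitney \cite{LW49}]
\label{thm:lw}
If a finite set $E \subset \Z^d$ meets exactly $\ell_j$ lines parallel to $e_j$, then $|E|^{d-1} \leq \ell_1 \cdots \ell_d$.
\end{theorem}

\section{Gap width shifts and their subshifts}

\subsection{Main results}

The first result removes the growth bound and the restriction to the plane from Theorem~\ref{thm:old}, and answers \cite[Question~24]{To26}.
It is proved in Section~\ref{sec:full}.

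\begin{theorem}
\label{thm:full}
Let $d \geq 2$ and let $f : \N \to \N$ be nondecreasing.
Then $G_d(A,f)$ is a countably covered sofic shift if and only if $f$ is upper semicomputable.
\end{theorem}

For real $t \geq 1$, define
\[
  \theta(t) = \left( \frac{t^{d-1}}{\log(t+1)} \right)^{d}.
\]
This function is increasing and unbounded, and $\theta(1) = 1$.
The next two results are proved in Section~\ref{sec:sub}.

\begin{theorem}
\label{thm:sofic}
Let $d \geq 2$ and let $f : \N \to \N$ be nondecreasing and upper semicomputable.
Every effectively closed subshift of $G_d(A,f)$ is sofic if and only if $f = O(\theta)$.
\end{theorem}

\begin{theorem}
\label{thm:countable}
For $d$ and $f$ as in Theorem~\ref{thm:sofic}, the following are equivalent.
\begin{enumerate}
\item Every effectively closed subshift of $G_d(A,f)$ is countably covered.
\item Every sofic subshift of $G_d(A,f)$ is countably covered.
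\item The ratio $f(n)/\theta(n)$ tends to zero effectively.
\end{enumerate}
\end{theorem}

\begin{corollary}
For every $d \geq 2$ there is a sofic shift in $\{0,1\}^{\Z^d}$ that is not countably covered, although each of its configurations has finitely many $1$-symbols.
\end{corollary}

\begin{proof}
The function $f = \lfloor \theta \rfloor$ is nondecreasing and upper semicomputable, and it fails the third condition of Theorem~\ref{thm:countable}.
\end{proof}

The word ``effectively'' cannot be dropped from Theorem~\ref{thm:countable}.

\begin{example}
If the $i$th Turing machine halts, let $t_i$ be $i$ plus its running time.
Let $f(n)$ be the maximum of $1$ and the numbers $\lfloor \theta(t_i)/i \rfloor$ with $t_i \leq n$.
Then $f$ is nondecreasing and upper semicomputable, and $f = o(\theta)$.
Since $f(t_i) > \theta(t_i)/(2i)$, any modulus of convergence $\mu$ satisfies $t_i < \mu(2i)$, so it is not computable.
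\end{example}

Theorem~\ref{thm:sofic} also corrects \cite[Proposition~13]{To26}, according to which $G_2(\{0,1,2\},f)$ has a computable non-sofic subshift whenever $f$ is nondecreasing, computable and not $O(n)$.
The argument there selects about $mn \log n$ positions from an array of $O(m^2)$ positions with spacing $n$.
This requires $m$ to be at least of order $n \log n$, so it needs $f(n)$ to be at least of order $n^2 \log^2 n$.

\subsection{Necessary conditions}

An array of $k^d$ symbols with spacing about $n$ can store about $k^d \log n$ bits in its exact positions, while its boundary has about $(nk)^{d-1}$ sites.
The two quantities agree when $k^d$ is about $\theta(n)$.
We make this precise with the usual exchange argument for mirror shifts (see \cite{KM13,To26}), keeping track of the entropy of the boundary.

For $n, k \in \N$, an \emph{$(n,k)$-sample} is a set
\[
  E = \{ 2nq + r(q) \mid q \in [0,k)^d \}, \qquad r(q) \in [0,n)^d, \quad r(0) = 0.
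\]
There are $n^{d(k^d-1)}$ of them.
Each lies in $[0,2nk)^d$ and has least element $0$.
The \emph{double} of $E$ is $E \cup (E + 2nk e_1)$.
Fix a nonzero $a \in A$.
Let $D_f$ consist of those configurations over $\{0,a\}$ whose support either has at most one element, or is a translate of the double of an $(n,k)$-sample with $2k^d \leq f(n)$.

\begin{proposition}
\label{prop:necessary}
Let $f$ be nondecreasing and upper semicomputable.
Then $D_f$ is an effectively closed subshift of $G_d(A,f)$.
If it is sofic, then $f = O(\theta)$.
If it is countably covered, then $f/\theta$ tends to zero effectively.
\end{proposition}

\begin{proof}
A double has $2k^d$ elements at mutual distances greater than $n$, so $D_f \subseteq G_d(A,f)$.
A pattern with two $a$-symbols at distance $\delta$ can only occur in doubles with $n \leq \delta$ and $2k^d \leq f(\delta)$.
Using a computable upper bound for $f$, we can list finitely many configurations among which are all those of $D_f$ that extend the pattern.
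Hence $D_f$ is closed.
The pattern fails to occur exactly when $f(n) < 2k^d$ for all the listed candidates, which is a computably enumerable condition.

Let $Z$ be a cover of $D_f$, recoded so that its rules only involve pairs of sites $v, v + e_j$.
Let $p(L)$ be the largest number of patterns of $Z$ on one face of the cube $[0,L)^d$, and put $\eta(L) = L^{1-d} \log p(L)$.
Take $n, k \geq 2$ with $2k^d \leq f(n)$, let $L = 2nk$, and choose a preimage in $Z$ for the double of each $(n,k)$-sample.

Suppose that the preimages for $E$ and $E'$ agree on all $2d$ faces of $[0,L)^d$.
Using the first inside the cube and the second outside it, we get a configuration of $D_f$ with support $E \cup (E' + L e_1)$.
In a double, the half with the smaller first coordinates is a translate of the other half.
So $E'$ is a translate of $E$, and $E' = E$ since both have least element $0$.
Therefore $n^{d(k^d-1)} \leq p(L)^{2d}$.
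Since $k^d - 1 \geq k^d/2$ and $\log n \geq \frac12 \log(n+1)$, this gives
\[
  k \leq 2^{d+2}\, \eta(2nk)\, \theta(n)^{1/d}.
\]
If $f(n) \geq 2^{d+1}$, the largest $k$ with $2k^d \leq f(n)$ satisfies $k \geq 2$ and $f(n) \leq 2^{d+1} k^d$.
Hence, for a constant $C_d$ and all $n \geq 2$,
\begin{equation}
\label{eq:bound}
  \frac{f(n)}{\theta(n)} \leq \frac{2^{d+1}}{\theta(n)} + C_d \sup_{L \geq n} \eta(L)^d .
\end{equation}
As $\eta$ is bounded, $f = O(\theta)$.

Suppose now that $Z$ is countable.
Its restrictions to a coordinate hyperplane form a countable $\Z^{d-1}$-shift space.
An ergodic measure on a countable space has an atom and thus lives on a finite orbit.
By the variational principle this shift space has zero entropy, so $\eta(L) \to 0$.
The function $p$ is upper semicomputable, so given a rational $\varepsilon > 0$ we can search for an $L_0$ with $\eta(L_0) < \varepsilon$.
For $L \geq L_0$ we have $\log p(L) \leq \lceil L/L_0 \rceil^{d-1} \log p(L_0)$, and so $\eta(L) \leq 2^{d-1} \varepsilon$.
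Thus $\eta$ tends to zero effectively, and by \eqref{eq:bound} so does $f/\theta$.
\end{proof}

\section{Construction toolbox}

\subsection{Grids and cells}

A \emph{box} is a product of finite or infinite intervals.
An \emph{ideal} of a box $B$ is a set that is empty or has the form $\{v \in B \mid v \leq w\}$, where the coordinates of $w$ are in $\Z \cup \{\infty\}$.
A box has countably many ideals.
They are exactly the subsets $U \subseteq B$ that obey two local rules: if $v + e_i \in U$ and $v \in B$, then $v \in U$; and if $v + e_i, v + e_j \in U$ with $i \neq j$, then $v + e_i + e_j \in U$.
The greatest element of an ideal, when it exists, can be recognized locally.

A layer \emph{shows} sets $P_1, \ldots, P_d \subseteq \Z$ if its symbol at $v$ tells for each $j$ whether $v_j \in P_j$.
A set $P \subseteq \Z$ cuts $\Z$ into intervals, with a cut between $p-1$ and $p$ for each $p \in P$.
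Thus $P_1, \ldots, P_d$ cut $\Z^d$ into boxes.

\begin{example}[Grids]
A \emph{grid} is a tuple $(P_1, \ldots, P_d)$ in which either all sets are cosets of $c\Z$ for some $c \in \N$, the \emph{width}, or all have at most one element.
In the second case the grid is \emph{degenerate}.
Its boxes are called \emph{cells}.
For finite width $c$, we index the cells by $q \in \Z^d$, and each site has an \emph{offset} in $[0,c)^d$ within its cell.
A degenerate grid has at most $2^d$ cells.

The planar grid shift \cite[Example~14]{To26} is a countable SFT whose configurations show grids.
Every grid of finite width occurs exactly once, with the diagonals of its cells marked.
Take one copy in each coordinate plane $(1,j)$, constant in the remaining directions, and let the copies share $P_1$.
This gives an SFT on $\Z^d$ with the same properties.
\end{example}

A \emph{gridded SFT} is an SFT $Z$ with a distinguished layer of this kind, its \emph{main grid}.
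For $c \in \N$, let $Z(c)$ be the SFT of its configurations whose main grid has width $c$.

\begin{definition}
A sequence $(Y_c)_{c \in \N}$ of shift spaces over one alphabet is \emph{uniformly covered} if there are a gridded SFT $Z$ and a symbol map $\pi$ such that the following hold for all $c \in \N$.
The set $Z(c)$ is countable, $\pi(Z(c)) = Y_c$, and each $y \in Y_c$ has a preimage with any prescribed main grid of width $c$.
\end{definition}

Nothing is required here of the configurations with a degenerate main grid.
Lemma~\ref{lem:rescale} will dispose of them by simulating $Z$ on the cells of another grid, in the spirit of \cite[Example~17]{To26}.

A \emph{cell system} consists of a finite set of labels, finitely many \emph{registers}, and a Boolean formula about a cell $q$.
The atoms of the formula have the forms ``cell $q+u$ has label $a$'' and ``$\alpha \leq \beta + k$''.
Here $u \in \Z^d$ and $k \in \Z$ are constants, and each of $\alpha, \beta$ is $0$, $c-1$, or a register of a cell $q+u$.
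A \emph{solution of width $c$} gives every cell a label and register values in $[0,c)$ so that the formula holds at every cell.

\begin{lemma}[Cell systems]
\label{lem:cells}
Every cell system has a gridded SFT in which the configurations with a given main grid of finite width correspond bijectively to the solutions of that width, and only countably many configurations have a degenerate main grid.
\end{lemma}

\begin{proof}
The label is a layer that is constant on each cell.
A \emph{ramp} in direction $j$ is an ideal of a cell whose indicator depends only on $v_j$.
We represent a register by $d$ ramps, one in each direction.
Each must contain the least site of the cell, if there is one.
The greatest site of their intersection, if there is one, must lie on the diagonal.
In a finite cell, the $j$th ramp then consists of the sites whose $j$th offset is at most $\rho$, for a common value $\rho \in [0,c)$.

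Let $R$ bound the norms of the vectors $u$ in the formula.
Each cell also stores copies of the labels and registers of all cells within distance $R$.
When two cells with a common face store the same item, we compare the two across that face.
For a register we use a ramp in a direction parallel to the face, which exists as $d \geq 2$.
For finite width, all copies are then correct, so each atom concerns the data of a single cell.
We store its truth value in a layer constant on that cell.
The value of $\alpha \leq \beta + k$ is checked at the end of a ramp of $\alpha$, by looking $k$ steps back for the ramp of $\beta$ or the border of the cell.
We require the truth values to satisfy the formula.
This proves the first claim.

A degenerate grid has finitely many cells, and each carries finitely many constants and ideals.
This proves the second claim.
\end{proof}

\begin{lemma}[Rescaling]
\label{lem:rescale}
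Let $(Y_c)$ be a uniformly covered sequence over an alphabet $\Sigma$, and consider a cell system whose labels have a component in $\Sigma$.
Call a solution of width $c$ \emph{admissible} if this component, as a configuration indexed by the cells, lies in $Y_c$.
Suppose that there are countably many admissible solutions.
Then the cell system can be extended so that its solutions restrict to exactly the admissible ones, and its SFT is countable.
\end{lemma}

\begin{proof}
Let $Z$ and $\pi$ witness that $(Y_c)$ is uniformly covered.
Add a symbol of $Z$ to the label.
Require these symbols to obey the rules of $Z$ on the lattice of cells, and to project under $\pi$ to the $\Sigma$-component.
Add a register $\rho$ with $\rho(q+e_1) = \rho(q) + 1 \bmod c$.
Require $\rho(q) = 0$ exactly when $q_1$ belongs to the first set of the main grid of the simulated configuration.
In a solution of width $c$, the simulated configuration then lies in $Z(c)$.
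Any element of $Z(c)$ with the right projection can be used, and it determines $\rho$.
So the extended system has countably many solutions, and Lemma~\ref{lem:cells} applies.
\end{proof}

We attach a configuration over $A$ to a cell system much as in \cite[Section~6]{To26}.

\begin{example}[Occupied cells]
\label{ex:occupied}
Let $X$ be a nonempty subshift of a gap width shift.
Take a cell system whose label contains a symbol $a \in A$, and which has registers $r_1, \ldots, r_d$.
A cell is \emph{occupied} if $a \neq 0$.
We add to the SFT a \emph{base layer} $x$ over $A$.
It equals $a$ at a site that, for every $j$, lies on the last hyperplane of the $j$th ramp of $r_j$, and it equals $0$ elsewhere.
So $x$ is determined by the other layers and has at most one nonzero symbol in each cell.
In a finite occupied cell, that symbol has offset $(r_1, \ldots, r_d)$.

We forbid two sites at distance $1$ from lying in distinct occupied cells.
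On a grid of width $c$, any configuration whose nonzero symbols are at distance at least $2c$ from each other is compatible with these rules.
On a degenerate grid any two cells touch, so $x$ has at most one nonzero symbol.
The all-$0$ configuration is in $X$.
For each $a \neq 0$ such that the configuration with a single $a$ is not in $X$, we forbid from the base layer one pattern that witnesses this.
Then $x \in X$ whenever the grid is degenerate.
\end{example}

\subsection{Large grids and finite sets}

The following is a weak form of \cite[Lemma~20]{To26}, whose proof also rests on Kari's tile sets.
We include a short proof of the form we need.

\begin{lemma}[Large grids]
\label{lem:large}
Let $g : \N \to \N$ be computable.
There is a gridded SFT $Z$ with a second grid layer such that for every $c \in \N$ the set $Z(c)$ is countable, the second grid has finite width throughout $Z(c)$, and it has width at least $g(c)$ in some configuration of $Z(c)$.
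\end{lemma}

\begin{proof}
It suffices to treat $d = 2$, since we can extend the result constantly in the other directions and tie $d$-dimensional grids to its two grids.

Given a machine $e$, consider the SFT that consists of a grid and a tiling of each cell by the set $T_e$ of Theorem~\ref{thm:kari}, with no matching across cell borders.
We force all finite cells to have the same word of colors on their north borders, and likewise on their west borders.
For this, each word is carried by a row-constant and a column-constant layer that agree on the diagonals of the cells.
Recode this SFT as a Wang tile set $T'_e$.
If $e$ halts, then $T'_e$ admits no infinite cells, and by NW-determinism it has countably many tilings.
It admits width $k$ whenever $T_e$ tiles a $k \times k$ square.

Given a program for a total computable sequence of machines $e(i)$, we simulate the sets $T'_{e(i)}$ by the cells of the main grid, as with the macro-tiles of \cite{DRS12}.
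Each side of a cell carries a binary word padded with blanks, which it shares with the neighboring cell.
Fixed wires bring the four words to a deterministic Turing machine, which must accept within the space-time diagram that fills the cell.
It accepts if the words are the canonical codes of pairs $(i,\gamma_1), \ldots, (i,\gamma_4)$ with $(\gamma_1, \ldots, \gamma_4) \in T'_{e(i)}$.
For finite width, a configuration is thus determined by its grid, one number $i$, and a tiling by $T'_{e(i)}$.
We require the second grid to follow the simulated grid.
From the program and $i$ we can compute $t(i) \geq i$ such that every width $c \geq t(i)$ suffices to simulate all tiles of $T'_{e(i)}$.

By the recursion theorem, we can choose the sequence so that machine $e(i)$ computes $k_i = \max \{ g(c) \mid c \leq t(i+1) \}$, and halts if and only if $T_{e(i)}$ tiles a $k_i \times k_i$ square.
If it did not halt, $T_{e(i)}$ would tile the plane but not this square.
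So it halts, and $T'_{e(i)}$ admits width $k_i$.
This proves the first two claims.
For $c \geq t(1)$, the largest $i$ with $t(i) \leq c$ has $k_i \geq g(c)$, which proves the third.
For each of the finitely many $c < t(1)$, we add as a disjoint part the finite SFT of pairs of grids of widths $c$ and $g(c)$.
\end{proof}

The next lemma plays the role of \cite[Lemma~15]{To26}.

\begin{lemma}[Finite sets]
\label{lem:marks}
Let $g : \N \to \N$ be computable.
There is a gridded SFT $Z$ with a layer showing sets $M_1, \ldots, M_d$ such that for every $c \in \N$ the set $Z(c)$ is countable and the $M_j$ are finite throughout $Z(c)$.
Any sets with $|M_j| \leq g(c)$ occur together with any main grid of width $c$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:large} to $g+1$, and place a cell system with registers $\rho_1, \ldots, \rho_d$ on the second grid.
Require $\rho_j(q)$ to be a nondecreasing function of $q_j$ alone.
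Allow a site with $v_j \in M_j$ only in cells with $\rho_j(q) < \rho_j(q+e_j)$, a fact that we record in the label.
If the second grid has width $m$, there are countably many such functions, and each increases at most $m-1$ times.
Hence $M_j$ is finite, and any set of at most $m-1$ elements is allowed.
The position of the main grid can be adjusted by translating.
\end{proof}

\subsection{Infinite computations}

Let $Z$ be a gridded SFT with a layer showing sets $M_1, \ldots, M_d$, and write $M = M_1 \times \cdots \times M_d$.
Fix some layers of $Z$, each constant in the direction of some $e_j$, and call them \emph{straight}.
The \emph{report} $R(z)$ of $z \in Z$ is the configuration that holds the tuple of symbols of the straight layers at each site of $M$, and a special blank elsewhere.
Fix an oracle algorithm $\alg$.
We say that $z \in Z(c)$ \emph{passes at} $u \in M$ if $\alg$ does not halt on input $c$ with oracle $\sigma^u(R(z))$.

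The next lemma enforces this test.
Running counter machines in cones goes back to \cite{ST13}, and truncating all but a last cone is used in \cite[Section~6]{To26}.

\begin{lemma}[Testing reports]
\label{lem:test}
Suppose that for every $c \in \N$ the set $Z(c)$ is countable and the $M_j$ are finite throughout $Z(c)$.
Let $g : \N \to \N$ be computable.
Then we can add layers to $Z$ to obtain a gridded SFT $Z'$ such that every $Z'(c)$ is countable and the following hold for $z \in Z(c)$.
\begin{enumerate}
\item If $z$ extends to $Z'$ and $M \neq \emptyset$, then $z$ passes at the greatest element of $M$.
\item If $|M_j| \leq g(c)$ for all $j$ and $z$ passes at every element of $M$, then $z$ extends to $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The diagonal layers.}
Take the SFT of Lemma~\ref{lem:marks} for the function $g^2$, and add it to $Z$ in the coordinates $(v_1 - v_d, \ldots, v_{d-1} - v_d, v_d)$.
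Denote its main grid by $(P'_1, \ldots, P'_d)$ and its finite sets by $M'_i$.
Require $P'_d$ to equal the last set of the main grid of $Z$, so that the two grids have the same width.

For $v \in M$, let $\phi_j(v)$ be the tuple of symbols at $v$ on the straight layers of direction $e_j$.
For $v \notin M$, let it be the special blank.
Add layers $\psi_1, \ldots, \psi_d$ with the rule
\[
  \psi_j(v) =
  \begin{cases}
    \phi_j(v) & \text{if } v_j \in M_j, \\
    \psi_j(v - \one) & \text{otherwise.}
  \end{cases}
\]
Require also that $\psi_j(v)$ is blank unless $v_i - v_d \in M'_i$ for all $i < d$.
For finite $c$, each $\psi_j$ is then supported on finitely many lines of direction $\one$, and changes value finitely often on each.
So there are countably many choices for the new layers.
If $|M_j| \leq g(c)$ for all $j$, there is at least one: take $M'_i = M_i - M_d$, and let $\psi_j(v)$ be blank when $v_j$ is below all elements of $M_j$.

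\emph{The automaton.}
Call the finitely many boxes cut out by $M_1, \ldots, M_d$ \emph{chambers}.
Consider a chamber that has a least site $u$; then $u \in M$.
Write its sites as $u + (q,0) + s\one$ with $q \in \Z^{d-1}$, and put $q_d = 0$.
At such a site, $\psi_j$ has the value $\phi_j(u + (q,0) - q_j \one)$, which does not depend on $s$.
These values, and the bit telling whether $u_1 - u_d + q_1 \in P'_1$, form a configuration indexed by $q \in \Z^{d-1}$, the \emph{tape} of the chamber.

The number $c$ can be computed from the tape, as the period of $P'_1$.
So can $\sigma^u(R(z))$.
Indeed, the tape gives $\phi_j$ on the whole hyperplane $v_j = u_j$.
For a site $v$, let $v^{(j)}$ be $v$ with its $j$th coordinate replaced by $u_j$.
Since $d \geq 2$, we have $v \in M$ exactly when all $v^{(j)}$ are in $M$, and then $\phi_j(v) = \phi_j(v^{(j)})$.

We read the tape with a deterministic finite automaton that has finitely many heads, all starting at the origin.
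Each head observes the symbol under it and which heads share its position.
A transition, selected by the state and these observations, changes the state and moves each head by a vector in $\{-1,0,1\}^{d-1}$.
With one head resting at the origin, others can serve as counters, and one more can visit an address held in the counters.
As counter machines are universal \cite{Mi67}, there is such an automaton that computes $c$, simulates $\alg$ with oracle $\sigma^u(R(z))$, and runs out of transitions if and only if $\alg$ halts.

\emph{The computation layers.}
Write any chamber as $B \times I$ with $B \subseteq \Z^{d-1}$, and regard $t \in I$ as time.
Let $O$ be the set containing just the least element of $B$, or the empty set if there is none.
At time $t$ we draw ideals of $B$: a work area $W_t$, a clock $K_t \subseteq W_t$, and an ideal $H^i_t \subseteq W_t$ for each head $i$.
One more layer is blank outside $W_t$ and constant on $W_t$.
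It holds a state and an instruction, which is \emph{wait}, \emph{stop}, or a transition from that state.

If $t = \min I$, all ideals equal $O$ and the state is initial.
When $t, t+1 \in I$, we impose the following rules.
Sums of sets are taken in $\Z^{d-1}$, so the rules also say that these sums lie in $B$.
\begin{itemize}
\item If $W_t$ is empty or the instruction is stop, then $W_{t+1} = \emptyset$.
Otherwise $W_{t+1} = W_t + [0,2]^{d-1}$.
If $W_t$ has a greatest element $w$, then stop is allowed only when $w + 2 \cdot \one \notin B$.
\item On wait, the state is kept, $K_{t+1} = K_t + [0,3]^{d-1}$ and $H^i_{t+1} = H^i_t + [0,1]^{d-1}$.
\item A transition requires $K_t = W_t$.
Its observations for head $i$ must be correct at the greatest element of $H^i_t$, if there is one.
The state is updated, $K_{t+1} = O$, and $H^i_{t+1} = H^i_t + \prod_{l < d} [0, 1 + m_l]$, where $m$ is the move of head $i$.
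\end{itemize}
All of these rules are local.

\emph{The possible contents of a chamber.}
It is always valid to leave a chamber without a least site empty.
In any other filling, the times with $W_t \neq \emptyset$ form a nonempty initial segment of $I$.
On this segment, the sets $W_t$ are either all finite or all infinite.

Suppose that they are infinite.
After a transition the clock is finite and remains so, and hence there is at most one transition.
Before and after it, the state is constant, and each ideal is either empty or has an upper bound moving at a fixed velocity.
There are countably many such fillings.

Suppose that they are finite.
They grow strictly, so $I$ has a least element, at which $W_t = O \neq \emptyset$.
Thus the chamber has a least site $u$.
By induction, $W_t$ and $K_t$ are cubes with the same least corner, and each wait reduces the difference of their sides by one.
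Waiting is impossible when $K_t = W_t$, so transitions take place exactly at those times, until a stop is forced or $I$ ends.
When head $i$ is at position $q$, the greatest element of $H^i_t$ is the site $u + (q,0) + (t - u_d)\one$, where the tape symbol at $q$ is visible.
So the filling follows the run of the automaton, and it is unique apart from the instruction at the last time of $I$.
It exists if $z$ passes at $u$.

This proves countability and the second claim.
If $u$ is the greatest element of $M$, its chamber is an orthant, in which stop is never allowed.
The automaton then makes infinitely many transitions, which proves the first claim.
\end{proof}

\subsection{Reading separated configurations}

We now encode a sparse configuration in straight layers.
The following lemma decides in which direction each position is sent.

\begin{lemma}
\label{lem:split}
A set $E \subset \Z^d$ with at most $N$ elements has a partition into sets $E_1, \ldots, E_d$ such that every line parallel to $e_j$ contains at most $N^{1/d}$ elements of $E_j$.
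\end{lemma}

\begin{proof}
If $E \neq \emptyset$, then by Theorem~\ref{thm:lw} it meets at least $|E|^{(d-1)/d}$ lines parallel to some $e_j$.
One of them contains at most $|E|^{1/d}$ elements of $E$.
Move these elements from $E$ to $E_j$ and repeat.
A line is empty once it has been chosen, so no line is chosen twice.
\end{proof}

\begin{proposition}
\label{prop:read}
Let $k, C \in \N$ and let $h : \N \to \N$ be computable.
Let $(Y_c)$ be a uniformly effectively closed sequence of nonempty shift spaces over $\{0,1\}^k$.
Suppose that for each $y \in Y_c$ there is $n \leq h(c)$ such that all $k$ components of $y$ lie in $S(n, C\theta(n))$.
Then $(Y_c)$ is uniformly covered.
\end{proposition}

\begin{proof}
\emph{The layers.}
Start from the SFT of Lemma~\ref{lem:marks} for $g(c) = kC h(c)^{d^2}$.
Add another grid, the \emph{reading grid}, and require each $M_j$ to be a union of its intervals in direction $j$.
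Its cells that lie in $M$ are called \emph{active}.
For finite $c$ there are finitely many active cells, and if there are any, then the reading grid has a finite width $n$.

For every $a \in [1,k]$ and $j \in [1,d]$, fix some $j' \neq j$ and add four layers.
\begin{itemize}
\item The \emph{point layer} $y^{a,j}$ is binary, vanishes outside $M$, and has at most one $1$ in each active cell.
\item The \emph{name layer} depends only on $v_j$ and is blank unless $v_j \in M_j$.
The word it spells across an active cell is the \emph{name} of that cell.
\item The \emph{list layer} is constant in direction $e_j$ and is blank unless $v_i \in M_i$ for all $i \neq j$.
A \emph{page} of an active cell is one of its $n^{d-2}$ square sections parallel to $e_j$ and $e_{j'}$.
The word spelled on a page in direction $e_{j'}$ is the \emph{list} of that page.
\item The \emph{check layer} is blank outside $M$.
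\end{itemize}
The projection $\pi$ has $\max_j y^{a,j}$ as its $a$th component.
A symbol of a name or list layer is a block of $\lambda$ characters, for a constant $\lambda$ chosen below, so names and lists have up to $\lambda n$ characters.
The check layer enforces the following in every active cell.
\begin{quote}
$(*)$ Each list is a sequence of entries $(\nu, r_1, \ldots, r_d)$ of binary numerals.
The point layer has a $1$ at offset $r$ if and only if some list of the cell has an entry $(\nu, r)$ in which $\nu$ is the name of the cell.
\end{quote}

To enforce $(*)$, give the cell a bit $b$ and registers $r_1, \ldots, r_d, s_1, \ldots, s_d$, drawn as in Lemma~\ref{lem:cells}.
The point layer equals $b$ at offset $r$ and vanishes in the rest of the cell.
Each page carries a bit $\beta$, and $\beta = b$ on the page through offset $s$.
On each page we run a multitape Turing machine with its tapes in direction $e_{j'}$.
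Its input is the list, the bits $b$ and $\beta$, the numbers $r_i$ in unary as given by their ramps, and the name, which is turned into direction $e_{j'}$ at the diagonal of the page.
It checks that the list is well formed and that every entry bearing the name of the cell has offset $r$.
It also checks that there is no such entry if $b = 0$, and at least one if $\beta = 1$.
The bits and registers can be chosen to make all pages accept if and only if $(*)$ holds.

The machine needs $O(n)$ steps.
It converts the $r_i$ to binary by counting, and then scans the list once, abandoning each comparison at the first mismatch.
Its space-time diagram is locally checkable when the state and the scanned symbols are repeated along each row.
Grouped into blocks of constant size, the diagram fits on the page.

For finite $c$, given the grids and the sets $M_j$, there are finitely many choices for all these layers.
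So the SFT built so far satisfies the hypothesis of Lemma~\ref{lem:test}.

\emph{The test.}
As straight layers we take the name layers, the list layers, and the $d$ indicators of the sets of the reading grid.
The report reveals the active cells with their names and lists.
By $(*)$, we can therefore compute $\sigma^u(\pi(z))$ from $\sigma^u(R(z))$.
Let $\alg$ enumerate the forbidden patterns of $Y_c$, and halt when it finds one in this configuration.
Apply Lemma~\ref{lem:test} with the function $g$ to obtain $Z'$.
Each $Z'(c)$ is countable.
If $z \in Z'(c)$ has $M \neq \emptyset$, then $\pi(z) \in Y_c$ by the first claim of that lemma.
Otherwise $\pi(z)$ is the all-$0$ configuration, which lies in $Y_c$ as a limit of translates of any element.

\emph{Existence of preimages.}
Let $y \in Y_c$, let $n$ be as in the statement, and take any main grid of width $c$ and any reading grid of width $n$.
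Let $M_j$ be the union of those intervals of the reading grid that contain the $j$th coordinate of a nonzero site of $y$.
There are at most $kC\theta(n)$ such intervals, so $|M_j| \leq g(c)$.
Name them by the numerals $1, 2, \ldots$ in order.

Fix $a$.
The $a$th component of $y$ has at most one $1$ in each cell.
Apply Lemma~\ref{lem:split} to the set of cells that contain one, and put the $1$-symbols of the $j$th part on $y^{a,j}$.
A line of cells in direction $e_j$ then contains at most $C^{1/d} n^{d-1}/\log(n+1)$ of them.
For each, form the entry consisting of the name of its cell and its offset.
Distribute these entries evenly among the $n^{d-2}$ lists shared by the cells of the line.
Each list receives at most $C^{1/d} n/\log(n+1) + 1$ entries of $O(\log(n+1))$ characters.
So all names and lists have $O(n)$ characters, with a constant depending only on $k$, $C$ and $d$, and we take $\lambda$ to be this constant.
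Now $(*)$ holds and the projection is $y$.
The configuration passes at every element of $M$, so it extends to $Z'$.
\end{proof}

We apply Proposition~\ref{prop:read} to configurations over $A$ by using one binary component for each nonzero symbol.

\begin{corollary}
\label{cor:bounded}
For each $N \in \N$, every effectively closed subshift of $S(1,N)$ is countably covered.
\end{corollary}

\begin{proof}
If the subshift is nonempty, apply Proposition~\ref{prop:read} to the constant sequence, with $h = 1$ and $C = N$.
The configurations whose main grid has width $1$ form a countable cover.
\end{proof}

\subsection{Counting}

If only the number of nonzero symbols is to be tested, they need not be separated.

\begin{proposition}
\label{prop:count}
If $F : \N \to \N$ is upper semicomputable, then the sequence of binary shift spaces $S(1,F(c))$ is uniformly covered.
\end{proposition}

\begin{proof}
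Choose computable functions $N$ and $n$ with $F(c) \leq N(c) \leq \theta(n(c))$.
By Proposition~\ref{prop:read}, the sequence $S(n(c),F(c))$ is uniformly covered.
Take a gridded SFT that witnesses this, and denote its projection by $y'$.
Using Lemma~\ref{lem:large} on the same main grid, add a large grid whose width can exceed $N(c) n(c)$.
Add also a binary layer $y$, which will be the new projection.

Consider the square sections of the large cells parallel to $e_1$ and $e_2$.
Each is flagged as used or unused.
On an unused section, $y$ and $y'$ vanish and the layers below are blank.
On a used section, we draw a nonempty ideal at whose greatest element $y' = 1$.
We also require $y$ and $y'$ to have equally many $1$-symbols on the section.
To do so, regard each site $v$ as a fixed $2 \times 2$ block over $\{\mathsf a, \mathsf b\}$ with $2 + y_v - y'_v$ letters $\mathsf a$, and add a layer holding a valid square of Theorem~\ref{thm:reinhardt} with this image.

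Let $c$ be finite.
Then $y$ has as many $1$-symbols as $y'$, hence at most $F(c)$.
There are finitely many used sections and each is finite, so there are countably many configurations.

Conversely, let $y$ have its $1$-symbols at $p_1, \ldots, p_l$ with $l \leq F(c)$, and fix a main grid of width $c$.
Choose a large grid of width greater than $N(c) n(c)$.
Move each $p_i$ parallel to $e_1$, within its large cell, until its first offset is $i \cdot n(c)$.
The first coordinates of the new sites differ from each other by at least $n(c)$.
So they define some $y' \in S(n(c),F(c))$, which has a preimage with the given main grid.
No site has left its section, so the remaining layers can be filled.
\end{proof}

\section{Proof of Theorem~\ref{thm:full}}
\label{sec:full}

Necessity is \cite[Proposition~5]{To26}.
Indeed, for $k \geq 2$ we have $f(n) < k$ exactly when the pattern of $k$ nonzero symbols spaced $n$ apart on a line does not occur in $G_d(A,f)$.
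For a sofic shift this is a computably enumerable condition.

Suppose that $f$ is upper semicomputable.
For $b \in \{0,1\}$ we build a countable SFT $Z_b$ in which a grid of width $c$ accounts for the distance $2c+b$.
Take the cell system of Example~\ref{ex:occupied} for $X = G_d(A,f)$, and require the registers of unoccupied cells to be $0$.
For occupied cells $q$ and $q+u$ with $\|u\|_\infty = 2$, require that for some $j$ either
\[
  u_j = 2 \text{ and } r_j(q+u) \geq r_j(q) + b,
  \quad \text{or} \quad
  u_j = -2 \text{ and } r_j(q) \geq r_j(q+u) + b.
\]
This says exactly that their nonzero symbols are at distance at least $2c+b$.
Occupied cells at distance $1$ are already excluded, and sites in cells at distance at least $3$ are at least $2c+1$ apart.
Hence, on a given grid of width $c$, the valid configurations correspond bijectively to the base layers whose nonzero symbols are at distance at least $2c+b$ from each other.

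Record in the label whether the cell is occupied.
By Proposition~\ref{prop:count}, the sequence $Y_c = S(1,f(2c+b))$ is uniformly covered.
An admissible solution has finitely many occupied cells, so there are countably many such solutions.
Lemma~\ref{lem:rescale} now gives a countable SFT $Z_b$.
The base layers of $Z_b(c)$ are exactly the elements of $S(2c+b,f(2c+b))$, and those over degenerate grids lie in $G_d(A,f)$.

Thus the images of $Z_0$ and $Z_1$ lie in $G_d(A,f)$, and together they contain $S(n,f(n))$ for all $n \geq 2$.
The remaining part $S(1,f(1))$ is countably covered by Corollary~\ref{cor:bounded}.
The disjoint union of the three SFTs is a countable cover of $G_d(A,f)$.
\qed

\section{Proofs of Theorems~\ref{thm:sofic} and~\ref{thm:countable}}
\label{sec:sub}

In this section $X$ is a nonempty effectively closed subshift of $G_d(A,f)$, and $X_\delta = X \cap S(\delta,f(\delta))$ for $\delta \in \N$.
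The shift spaces $X_\delta$ are nonempty and uniformly effectively closed, and their union is $X$.
Each of them is countably covered by Corollary~\ref{cor:bounded}, so we may disregard finitely many.

\subsection{Sofic subshifts}

If all effectively closed subshifts of $G_d(A,f)$ are sofic, then $f = O(\theta)$ by Proposition~\ref{prop:necessary}.

Conversely, suppose that $f \leq C\theta$.
By Proposition~\ref{prop:read}, the sequence $Y_c = X_{2c} \cup X_{2c+1}$ is uniformly covered, say by $Z$ and $\pi$.
Place the SFT of Example~\ref{ex:occupied} on the main grid of $Z$, and require its base layer to equal the image under $\pi$.
For finite width $c$ the image is still $Y_c$, since the nonzero symbols of its elements are at least $2c$ apart.
For a degenerate grid the image lies in $X$.
Adding a cover of $X_1$, we get a cover of $X$.
This proves Theorem~\ref{thm:sofic}.
\qed

\subsection{Necessity of effective convergence}

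The first condition of Theorem~\ref{thm:countable} implies the second, since sofic shifts are effectively closed.

Assume the second, and let $f' = \min(f, \lfloor \theta \rfloor)$.
This function is nondecreasing and upper semicomputable.
By Theorem~\ref{thm:sofic}, the subshift $D_{f'} \subseteq G_d(A,f') \subseteq G_d(A,f)$ is sofic, and so it is countably covered.
By Proposition~\ref{prop:necessary}, $f'/\theta$ tends to zero effectively.
Since $\lfloor \theta \rfloor > \theta/2$, we have $f'(n) = f(n)$ whenever $f'(n) \leq \theta(n)/2$.
Hence the third condition holds.

\subsection{Construction of the countable cover}

Assume the third condition of Theorem~\ref{thm:countable}.
It gives a computable strictly increasing sequence of integers $\delta_c \geq 2c^2$ such that for all $\delta \geq \delta_c$,
\begin{equation}
\label{eq:room}
  f(\delta) \leq (2c)^{-d(d-1)} \theta(\delta) \leq \theta\!\left(\frac{\delta}{2c}\right).
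\end{equation}
A grid of width $c$ will account for the shift space
\[
  X^{(c)} = \bigcup_{\delta_c \leq \delta < \delta_{c+1}} X_\delta .
\]
By \eqref{eq:room}, its configurations can still be read when each cell counts as one site.
We only have to make their offsets visible in the labels.

Take the cell system of Example~\ref{ex:occupied} for $X$, and let its registers count down in direction $e_1$.
That is, for all $j$ and $q$ we require
\[
  \begin{cases}
    r_j(q) = \max(r_j(q - e_1) - 1, 0) & \text{if $q$ is unoccupied,} \\
    r_j(q - e_1) = 0 & \text{if $q$ is occupied.}
  \end{cases}
\]
The label of a cell records, for each nonzero $a \in A$, whether the cell holds $a$, and for each $j$, whether $r_j = 1$.
We call this configuration over $\{0,1\}^{|A|-1+d}$ the \emph{code} of the solution.

On a given grid of finite width, the base layer determines the solution.
So does the code.
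Indeed, let $q$ be occupied.
If $r_j(q) = s \geq 1$, then the first cell among $q, q + e_1, \ldots$ with $r_j = 1$ is $q + (s-1) e_1$, and it precedes any further occupied cell of that line.
If $r_j(q) = 0$, then no cell with $r_j = 1$ comes before the next occupied one.
Thus the code determines the offsets of all nonzero symbols.

Let $x \in X_\delta$ with $\delta_c \leq \delta < \delta_{c+1}$, and take any grid of width $c$.
The cells that contain nonzero symbols of $x$ are at distance greater than $\delta/c - 1 \geq 2c - 1$ from each other.
So they do not touch, every countdown has room to finish, and $x$ is the base layer of a solution.
Each component of its code has at most one $1$ for each nonzero symbol of $x$, placed between $0$ and $c-1$ cells from it in direction $e_1$.
Two $1$-symbols of one component are therefore at distance at least $\delta/c - c \geq \delta/(2c)$.
With $n = \lceil \delta/(2c) \rceil \leq \delta_{c+1}$, it follows from \eqref{eq:room} that every component lies in $S(n,\theta(n))$.

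Let $Y_c$ be the set of codes of the elements of $X^{(c)}$.
Since $X^{(c)}$ is shift-invariant, this set is shift-invariant and does not depend on the position of the grid.
The code is obtained from $x$ by a local rule computable from $c$.
By compactness, $(Y_c)$ is thus a uniformly effectively closed sequence of shift spaces.
By Proposition~\ref{prop:read}, it is uniformly covered.

Since a code determines its solution, the admissible solutions of width $c$ are exactly those whose base layer lies in the countable set $X^{(c)}$.
Lemma~\ref{lem:rescale} gives a countable SFT whose base layers over grids of width $c$ form $X^{(c)}$, and whose base layers over degenerate grids lie in $X$.
Adding covers of the $X_\delta$ with $\delta < \delta_1$, we obtain a countable cover of $X$.
This proves Theorem~\ref{thm:countable}.
\qed

\section{Open problems}

Theorem~\ref{thm:countable} tells when all subshifts of a gap width shift are countably covered, but it does not classify the individual ones above the threshold.
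The only property of a countable cover used in Proposition~\ref{prop:necessary} is that its coordinate hyperplanes have zero entropy.

\begin{question}
Let $f$ be computable, and let $X \subseteq G_d(A,f)$ have an SFT cover whose restrictions to all coordinate hyperplanes have zero entropy.
Is $X$ countably covered?
\end{question}

For $f = \lfloor \theta \rfloor$, the largest number of nonzero symbols in a cube of side $L$ is of order $L^{d-1}/\log L$.
Our constructions also use the fact that a single distance controls the whole configuration, and we do not know whether density alone suffices.

\begin{question}
Let $X$ be an effectively closed shift space whose configurations have finite support.
Suppose that its cubes of side $L \geq 2$ contain at most $\varepsilon(L) L^{d-1}/\log L$ nonzero symbols, where $\varepsilon$ tends to zero effectively.
Is $X$ countably covered?
\end{question}

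\end{document}
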